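\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{Approximating finite subsets of symmetric spaces by Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $X$ be a symmetric space of noncompact type, with Weyl group $W$. We denote by $\eps_X(N)$ the optimal additive error with which the vector-valued distances between any $N$ points of $X$ can be reproduced by $N$ points of a Euclidean building of type $W$. In this paper we prove that $\eps_X(N)$ is finite and we study its growth. If all the irreducible factors of $X$ have rank one, it has order $\log N$. In every other case, for large $N$,
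$$2^{cN} \le \eps_X(N) \le 2^{CN\log N},$$
with $c,C>0$ depending only on $X$. If the factors of higher rank come from split or complex groups, for example if $X=SL_d(\R)/SO(d)$ with $d\ge3$, the upper bound improves to $2^{CN}$, so the exponential growth is sharp. For the other real groups we do not know whether the factor $\log N$ in the exponent is needed. The full statement is theorem \ref{thm:main}.

In rank one the buildings are real trees, and the upper bound is Gromov's tree approximation lemma (see \cite[\S 6.1]{Gr}, \cite[Ch.~2]{GH}): any $N$ points of a hyperbolic space can be placed in a tree with an error $O(\log N)$. The error does not depend on the diameter of the configuration, and this is what makes the lemma a basic tool. Our subject is the problem of extending it to higher rank.

Kleiner and Leeb \cite{KL} proved that the asymptotic cones of $X$ are Euclidean buildings. This gives an error that is sublinear in the diameter, but not a bounded one. Kapovich, Leeb and Millson \cite{KLM1,KLM2} proved that polygons in $X$ and in a thick building of type $W$ have the same vector-valued side lengths. Hence $\eps_X(3)=0$, but for more points the diagonals are not controlled. Haettel \cite{Ha} showed that $X$ is coarse median, so that cube complexes can take the place of trees, only if all its factors have rank one. Islam and Rago \cite{IR} have recently proposed higher medians as a substitute. The finiteness of $\eps_X(N)$ may be known to experts in real algebraic geometry, but we have found in the literature no upper bound in higher rank, and no lower bound beyond the logarithmic one.

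The upper bounds come from estimates for the distance between the logarithmic image of a polynomial map and its logarithmic limit set. These limit sets were introduced by Bergman \cite{Be} and studied over the reals by Alessandrini \cite{Al}; see also \cite{Jo} and \cite{BK} for qualitative comparisons. Explicit distance estimates for complex hypersurfaces are in \cite{AKNR}. Here we need arbitrary codimension, and real points as well as complex ones. See section \ref{sec:limit} for the estimates and section \ref{sec:upper} for their application. There we also obtain a quantitative form of the degenerations of representations of Morgan and Shalen \cite{MS} and Parreau \cite{Pa}, with an error that is polynomial in the word length.

The lower bound holds for all Euclidean buildings of type $W$, including the non-algebraic ones of rank two, and it holds even if only the Riemannian distances have to be reproduced. A hyperbolic plane violates the four point condition of trees by a small constant. In higher rank this defect can be doubled by adding a bounded number of points, in a way that every building must respect. The idea of repeated squaring comes from the constructions of von Staudt, as used for planar configurations in \cite{GPS}. See section \ref{sec:lower} for details.

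Finally, in section \ref{sec:growth}, we treat the factors of rank one and we collect the results.

\section{Symmetric spaces and Euclidean buildings}

We write $X=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $o$. Let $\g$ be the Lie algebra of $G$, let $\fa\subset\g$ be a Cartan subspace at $o$, of dimension $r$, and let $\fa^+$ be a closed Weyl chamber. The \textbf{vector-valued distance} $\kappa(x,y)\in\fa^+$ is defined by $G$-invariance and by $\kappa(o,\exp(v)o)=v$ for $v\in\fa^+$. Its norm is $d(x,y)$.

We use Euclidean buildings in the sense of \cite{KL}. They are complete $CAT(0)$ spaces, and they need not be thick, discrete or algebraic. A building has \textbf{type $W$} if its apartments are modelled on $\fa$, with an affine Weyl group whose linear part is $W$. Such a building also has a vector-valued distance $\kappa$.

The ideal boundary $\partial Z$ of a complete $CAT(0)$ space $Z$ carries the angle metric $\angle$, which is $CAT(1)$ (see \cite[II.9]{BH}). Two ideal points are \textbf{antipodal} if their angle is $\pi$.

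\begin{proposition}\label{prop:KL}
\begin{enumerate}
\item Ultralimits of pointed buildings of type $W$, and asymptotic cones of $X$, are buildings of type $W$. Their vector-valued distance is the limit of the (rescaled) vector-valued distances.
\item Any two ideal points of a Euclidean building lie in the boundary of an apartment. In particular antipodal points are joined by a geodesic line.
\item Let $\zeta,\hat\zeta$ be antipodal in a building of dimension $k\ge2$. The union of the lines joining them is a closed convex subset $\R\times Y$, where $Y$ is a Euclidean building of dimension $k-1$. The boundary $\partial Y$ consists of the points at angle $\pi/2$ from both $\zeta$ and $\hat\zeta$.
\item A building of dimension one is a real tree. A building of type $W_1\times W_2$ is a product of buildings of types $W_1$ and $W_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[\S\S 4.1--4.3, 4.8, 5.1, 5.2]{KL}.
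\end{proof}

The \textbf{approximation error} $\eps_X(N)$ is the infimum of the numbers $\eps$ with the following property: for all $x_1,\dots,x_N\in X$ there are a building $B$ of type $W$ and points $y_1,\dots,y_N\in B$ such that
$$|\kappa(x_i,x_j)-\kappa(y_i,y_j)|\le\eps\qquad\text{for all } i,j .$$
The \textbf{scalar error} $\eps'_X(N)$ is defined in the same way, with $d$ in place of $\kappa$. Both are non-decreasing in $N$, and $\eps'_X\le\eps_X$. Taking products of buildings we get
\begin{equation}\label{eq:product}
\eps_{X_1\times X_2}\le\eps_{X_1}+\eps_{X_2}.
\end{equation}

\section{Distance from the logarithmic limit set}\label{sec:limit}

In this section we show that the logarithms of the values of finitely many polynomials at any point are close to their growth rates along some sequence of points. The bounds do not depend on the point. The complex case and the real case need different arguments, both based on resultants.

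\subsection{Limit vectors}

Let $\mathbb F$ be $\R$ or $\C$, and let $p=(p_1,\dots,p_s)$ be polynomials on $\mathbb F^m$. A \textbf{limit vector} is a point $v\in[-\infty,\infty)^s$ such that
$$v_i=\lim_{n\to\infty}\frac{\log|p_i(x^{(n)})|}{\lambda_n},\qquad i=1,\dots,s,$$
for some sequences $x^{(n)}\in\mathbb F^m$ and $\lambda_n\to+\infty$. The set of limit vectors is the \textbf{logarithmic limit set} $L_{\mathbb F}(p)$. By a diagonal argument it is closed in $[-\infty,\infty)^s$.

Fix a non-principal ultrafilter $\omega$ and a sequence $\lambda_n\to+\infty$. For a sequence $a=(a_n)$ of complex numbers put $|a|=\exp(\lim_\omega\lambda_n^{-1}\log|a_n|)$. The ring of the sequences with $|a|<\infty$, modulo the ideal of those with $|a|=0$, is Robinson's field $\K$. It is algebraically closed, and $|\cdot|$ is an ultrametric absolute value on it, trivial on $\C$. For $u\in\R$, the element $t^u=(e^{-u\lambda_n})$ has absolute value $e^{-u}$. If $\xi\in\K^m$, then $(\log|p_i(\xi)|)_i\in L_\C(p)$.

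\subsection{Resultants}

We denote by $\|F\|$ the sum of the absolute values of the coefficients of a polynomial $F$. This norm is submultiplicative.

Let $F_0,\dots,F_l$ be forms of degrees $d_0,\dots,d_l$ in $l+1$ variables. Their resultant is a polynomial with integer coefficients, homogeneous of degree $\delta_k=\prod_{j\ne k}d_j$ in the coefficients of $F_k$. Over an algebraically closed field it vanishes exactly when the forms have a common non-zero root.

\begin{proposition}\label{prop:res}
\begin{enumerate}
\item Let $w$ be the last variable and let $\bar F_k=F_k|_{w=0}$. Over an algebraically closed field, if $\Res(\bar F_0,\dots,\bar F_{l-1})\ne0$, then
$$\Res(F_0,\dots,F_l)=\pm\Res(\bar F_0,\dots,\bar F_{l-1})^{d_l}\prod_\xi F_l(\xi,1).$$
The product is over the $\delta_l$ solutions of $F_0(\xi,1)=\dots=F_{l-1}(\xi,1)=0$, counted with multiplicity.
\item If the coefficients of the $F_k$ are complex polynomials in some parameters, then
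$$\|\Res(F_0,\dots,F_l)\|\le\prod_k\big((d_k+1)^{l+1}\|F_k\|\big)^{\delta_k}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is the Poisson formula, see \cite[Ch.~3, \S 3]{CLO}. By \cite[Thm.~1.1]{So}, the coefficients of the resultant have absolute value at most $\prod_k\nu_k^{\delta_k}$, where $\nu_k\le(d_k+1)^{l+1}$ is the number of monomials of degree $d_k$. The second statement follows by homogeneity.
\end{proof}

\subsection{Complex case}

\begin{proposition}\label{prop:complex}
Let $p_1,\dots,p_s\in\Z[x_1,\dots,x_m]$ have degree at most $D$ and norm at most $H$, where $D\ge2$ and $H\ge1$. Put
$$R=C\,m^3D^{2m+2}\log(sDH),$$
where $C$ is a large absolute constant. For every $x\in\C^m$ there is $v\in L_\C(p)$ such that
$$\log|p_i(x)|-R\le v_i\le\log|p_i(x)|+R\qquad\text{for all } i.$$
\end{proposition}

\begin{proof}
We may discard the zero polynomials. As $L_\C(p)$ is closed, we may also assume that no $p_i$ and no coordinate vanishes at $x$. Homogenize the $p_i$ to degree $D$ and add the forms $x_0^D,\dots,x_m^D$. We get forms $q_1,\dots,q_S$, with $S=s+m+1$. We regard $x$ as a point of $\C^{m+1}$ with $x_0=1$, and we put $u_i=\log|q_i(x)|$. It is enough to find $\xi\in\K^{m+1}$ with
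\begin{equation}\label{eq:goal}
u_i-R\le\log|q_i(\xi)|\le u_i\qquad\text{for all } i.
\end{equation}
Indeed in this case $-R\le\log|\xi_0^D|\le0$, and the point $\xi/\xi_0$ gives the required $v$.

Introduce variables $A_{ki}$ and $Y_k$, for $0\le k\le m$ and $1\le i\le S$. Put
$$L_k=\sum_iA_{ki}q_i,\qquad \Delta(A)=\Res(L_0,\dots,L_m).$$
The polynomial $\Delta$ is not zero, because we can specialize $L_k$ to $x_k^D$. For a non-zero $P\in\Z[A,Y]$, let $[P]$ be the maximum of $\exp(-\sum_{k,i}a_{ki}u_i)$ over the monomials $A^aY^b$ of $P$, and put $[0]=0$. Choose algebraically independent complex numbers $\gamma_{ki}$, $y_k$, and put $A^*_{ki}=\gamma_{ki}t^{u_i}\in\K$. By independence the leading terms cannot cancel, so
$$|P(A^*,y)|=[P].$$
In particular $\Delta(A^*)\ne0$. For $A=A^*$, the system $L_k=y_k$, $0\le k\le m$, therefore has $\delta=D^{m+1}$ solutions $\xi_1,\dots,\xi_\delta\in\K^{m+1}$, counted with multiplicity.

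Every solution $\xi$ satisfies the upper bounds in \eqref{eq:goal}. Suppose that $|q_i(\xi)|>e^{u_i}$ for some $i$. For this $i$ and all $k$, replace $A^*_{ki}$ by $A^*_{ki}-y_k/q_i(\xi)$. The new forms $L_k$ all vanish at $\xi\ne0$, so $\Delta$ vanishes at the new point. But each variable has changed by an element of smaller absolute value than its own. Hence $\Delta$ has changed by less than $[\Delta]=|\Delta(A^*)|$, which is impossible.

Now suppose, by contradiction, that for every $\nu$ there is an index $i(\nu)$ with $\log|q_{i(\nu)}(\xi_\nu)|<u_{i(\nu)}-R$. Put
$$Q=\prod_{\nu=1}^\delta q_{i(\nu)},\qquad d=\deg Q=\delta D,\qquad U=\log|Q(x)|.$$
By the upper bounds, $\log|Q(\xi_\nu)|<U-R$ for all $\nu$. Consider the resultant, in the variables $x_0,\dots,x_m,w$,
$$E=\Res\big(L_0-Y_0w^D,\dots,L_m-Y_mw^D,\ Tw^d-Q\big)\in\Z[A,Y,T].$$
By the Poisson formula we can write $E=\sum_{j=0}^\delta E_j(A,Y)T^{\delta-j}$, with $E_0=\pm\Delta^d$, and the roots of $E(A^*,y,T)$ are the $Q(\xi_\nu)$. The ultrametric inequality gives
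\begin{equation}\label{eq:coeff}
[E_j]\le[E_0]\,e^{j(U-R)}.
\end{equation}

We now evaluate $E$ at a complex point. The coefficients of $E_0$ are integers, so by Cauchy's inequalities there are $A_{ki}\in\C$ with $|A_{ki}|=e^{-u_i}$ and $|E_0(A)|\ge[E_0]$. Put $Y_k=L_k(x)$, so that $|Y_k|\le S$, and $T=Q(x)$. Then $(x,1)$ is a common root of the $m+2$ forms, hence $E(A,Y,T)=0$. The degree of $E$ in $Y$ is at most $(m+1)D^md=(m+1)\delta^2$. Using \eqref{eq:coeff} we get
$$[E_0]e^{\delta U}\le\sum_{j\ge1}\|E_j\|\,S^{(m+1)\delta^2}[E_j]\,e^{(\delta-j)U}\le\|E\|\,S^{(m+1)\delta^2}[E_0]\,e^{\delta U-R}.$$
Hence $R\le\log\|E\|+(m+1)\delta^2\log S$. On the other hand, proposition \ref{prop:res} gives
$$\log\|E\|\le(m+1)\delta^2\log\big((d+1)^{m+2}(SH+1)\big)+\delta\log\big((d+1)^{m+2}(H^\delta+1)\big).$$
As $d=D^{m+2}$, we obtain $R\le C_0m^3\delta^2\log(sDH)$ with an absolute constant $C_0$. This is a contradiction if $C>C_0$.
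\end{proof}

\subsection{Real case}

The solutions $\xi_\nu$ above need not be real. Over $\R$ we follow instead the minimum of an auxiliary function as its parameters go to infinity. We perturb by a Fermat polynomial to make a resultant non-zero, a standard device (compare \cite{Ca}, \cite{JP}).

\begin{lemma}\label{lem:interp}
Let $P$ be a polynomial in $k$ variables, of degree at most $\nu$ in each of them. Every coefficient of $P$ has absolute value at most $17^{k\nu}\max_{[1,2]^k}|P|$.
\end{lemma}

\begin{proof}
By induction on $k$ it is enough to treat $k=1$ and $\nu\ge1$. The Lagrange basis polynomials for the nodes $1+i/\nu$, $0\le i\le\nu$, have norms at most $3^\nu\nu^\nu/(i!(\nu-i)!)$. The sum of these numbers is $6^\nu\nu^\nu/\nu!\le17^\nu$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $\mathbb L\subset\R$ be a number field. Let $f_1,\dots,f_s$ be polynomials in $m$ variables, positive on $\R^m$, whose coefficients are algebraic integers of $\mathbb L$. Suppose that they have degree at most $D$ and that all their conjugates have norm at most $H$, where $D,H\ge1$. For every $x\in\R^m$ there is $v\in L_\R(f_1,\dots,f_s)$ such that
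$$|v_i-\log f_i(x)|\le(2sD)^{Cm}\log(2H)\qquad\text{for all } i,$$
where $C$ depends only on $[\mathbb L:\Q]$.
\end{proposition}

\begin{proof}
We denote by $h_1,h_2,\dots$ positive quantities that admit a bound of the form in the statement. Put $f=f_1\cdots f_s$, $d=2(s+1)D$ and $f_0=(1+\sum_jx_j^d)/f$. For $z=(z_0,\dots,z_s)\in(\R_{>0})^{s+1}$ consider the function
$$F_z=\frac{f_0}{z_0}+\sum_{i=1}^s\Big(\frac{f_i}{z_i}+\frac{z_i}{f_i}\Big).$$
It is proper on $\R^m$, so it has a minimum $\mu(z)>0$. For $w\in\R^{s+1}$ put $\psi(w)=\log\mu(e^{w_0},\dots,e^{w_s})$. The function $\psi$ is $1$-Lipschitz for the maximum norm.

First we find an equation for $\mu$. The expression $z_0\cdots z_s\,f\,(F_z-T)$ is a polynomial of degree $d$ in $x_1,\dots,x_m$. Let $\Phi$ be its homogenization, and put
$$E(z,T)=\Res(\partial_0\Phi,\dots,\partial_m\Phi).$$
For $z_0=0$ we have $\Phi=z_1\cdots z_s\sum_{j=0}^mx_j^d$, hence $E$ is not the zero polynomial. For $T=\mu(z)$, a minimum point of $F_z$ is a singular point of $\{\Phi=0\}$. Hence $E(z,\mu(z))=0$ for all $z$.

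The degree of $E$ in each variable is at most $n=2(m+1)d^m$. By proposition \ref{prop:res}, all the conjugates of $E$ have norm at most $e^{h_1}$. The coefficients of $E$ are algebraic integers, so the non-zero ones have absolute value at least $e^{-[\mathbb L:\Q]h_1}$.

Write $E=\sum_{j\in J}E_j(z)T^j$, with all $E_j\ne0$. Let $\tau_j(w)$ be the maximum of $\langle a,w\rangle$ over the monomials $z^a$ of $E_j$. We claim that for every $w$ there is a point $z$ in the box $\prod_i[e^{w_i},2e^{w_i}]$ such that
\begin{equation}\label{eq:nocancel}
\big|\log|E_j(z)|-\tau_j(w)\big|\le h_2\qquad\text{for all } j\in J.
\end{equation}
The bounds $\log|E_j(z)|\le\tau_j(w)+h_3$ hold on the whole box. The Newton polytope of $\prod_jE_j$ has a vertex $a$ with $\langle a,w\rangle=\sum_j\tau_j(w)$, and the corresponding coefficient is a product of non-zero coefficients of the $E_j$. By lemma \ref{lem:interp}, applied after rescaling the box to $[1,2]^{s+1}$, there is a point $z$ in the box with
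$$\sum_j\log|E_j(z)|\ge\sum_j\tau_j(w)-h_4.$$
Together with the upper bounds this gives \eqref{eq:nocancel}.

At this point $z$, the terms of the sum $\sum_jE_j(z)\mu(z)^j=0$ are non-zero, and the largest one is at most $n$ times another one in absolute value. Moreover $|\psi(w)-\log\mu(z)|\le\log2$. Hence for every $w$ there are $j\ne j'$ in $J$ such that
\begin{equation}\label{eq:tubes}
|\psi(w)-\sigma_{jj'}(w)|\le h_5,\qquad\text{where}\quad \sigma_{jj'}=\frac{\tau_{j'}-\tau_j}{j-j'}.
\end{equation}
There are at most $n^2$ functions $\sigma_{jj'}$, and they are positively homogeneous.

Now put $u=(\log f_0(x),\dots,\log f_s(x))$. Evaluating $F_{e^u}$ at $x$ gives $\psi(u)\le\log(2s+1)$. By \eqref{eq:tubes}, the continuous function $\lambda\mapsto\psi(\lambda u)/\lambda$ on $[1,\infty)$ takes its values in the union of the intervals of radius $h_5$ around the numbers $\sigma_{jj'}(u)$. Its image is connected, so it has length at most $2n^2h_5$. Therefore
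$$\psi(\lambda u)\le\lambda h_6\quad\text{for all }\lambda\ge1,\qquad h_6=\log(2s+1)+2n^2h_5.$$
A minimum point $x^{(\lambda)}$ of $F_{e^{\lambda u}}$ then satisfies $|\lambda^{-1}\log f_i(x^{(\lambda)})-u_i|\le h_6$ for $1\le i\le s$. We obtain $v$ as a limit along a sequence $\lambda\to\infty$.
\end{proof}

\section{Construction of the approximations}\label{sec:upper}

We express the distances between $N$ points of $X$ by polynomials of bounded degree in $O(N)$ variables. A limit vector of these polynomials is then realized by $N$ points of an asymptotic cone.

\subsection{Polynomial coordinates}

For every simple restricted root $\alpha$ there is a representation $\pi_\alpha$ of $G$ whose highest restricted weight $\chi_\alpha$ is a positive multiple of the corresponding fundamental weight. One can take the subrepresentation of $\Lambda\g$ generated by the top exterior power of the nilradical of the corresponding maximal parabolic subalgebra. The $\chi_\alpha$ form a basis of $\fa^*$. By the Cartan decomposition, for any fixed matrix norm,
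\begin{equation}\label{eq:cartan}
\log\|\pi_\alpha(g)\|=\chi_\alpha(\kappa(o,go))+O(1).
\end{equation}

There is a finite list $Y_1,\dots,Y_k$ of root vectors such that the map
$$\R^k\ni a\longmapsto g(a)o,\qquad g(a)=\exp(a_1Y_1)\cdots\exp(a_kY_k),$$
is onto $X$. To see this, use the Iwasawa decomposition. The maximal unipotent subgroup is a product of one-parameter groups generated by root vectors. The group $\exp\fa$ is a product of $r$ one-parameter groups, each contained in the image of an $SL_2(\R)$ associated with a simple root. Every element of $SL_2(\R)$ is a product of at most four elementary unipotent matrices.

The $Y_j$ are nilpotent, so the entries of $\pi_\alpha(g(a)^{\pm1})$ are polynomials in $a$. The Lie algebra $\g$ has a rational form preserved by a Cartan involution (see \cite[\S 3]{Bo}). Hence all these choices can be made over the real algebraic numbers, and the polynomials have coefficients in a real number field.

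If $G$ is a complex group we can do better. We pass to the simply connected cover, and we take for $Y_j$ root vectors of a Chevalley basis and for $\pi_\alpha$ the fundamental representations, with bases of admissible lattices (see \cite{St}). Then $a$ ranges over $\C^k$ and the polynomials have integer coefficients.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
There is a constant $C$, depending only on $X$, such that $\eps_X(N)\le2^{CN\log N}$ for $N\ge2$. If $G$ is split or complex, then $\eps_X(N)\le2^{CN}$.
\end{theorem}

\begin{proof}
Write the given points as $x_i=g(a_i)o$, with $a=(a_1,\dots,a_N)\in\R^{kN}$. Let $f_{ij\alpha}$ be the sum of the squares of the entries of $\pi_\alpha(g(a_i)^{-1}g(a_j))$, multiplied by a fixed positive integer that clears the denominators. These are $rN^2$ positive polynomials in $kN$ variables. Their degrees, and the norms of their conjugates, are bounded independently of $N$. By proposition \ref{prop:real} there is a limit vector $v$ with
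$$|v_{ij\alpha}-\log f_{ij\alpha}(a)|\le2^{O(N\log N)}.$$

Let $a^{(n)}$ and $\lambda_n$ be sequences defining $v$, and put $x_i^{(n)}=g(a_i^{(n)})o$. Let $B$ be the asymptotic cone of $X$ with base points $x_1^{(n)}$ and scaling factors $1/\lambda_n$. By \eqref{eq:cartan}, the sequences $x_i^{(n)}$ define points $y_i\in B$, and $\chi_\alpha(\kappa(y_i,y_j))=v_{ij\alpha}/2$. On the other hand $\chi_\alpha(\kappa(x_i,x_j))=\frac12\log f_{ij\alpha}(a)+O(1)$. This proves the first bound.

If $G$ is complex, apply proposition \ref{prop:complex} to all the entries of the matrices $\pi_\alpha(g(a_i)^{-1}g(a_j))$. Here $m=O(N)$, $s=O(N^2)$, and $D,H$ are bounded, so $R=2^{O(N)}$. We conclude as before, using in \eqref{eq:cartan} the maximum of the absolute values of the entries.

If $G$ is split, $X$ embeds in the symmetric space of the complexification of $G$. The two spaces have the same $\fa$ and the same $W$, and the embedding preserves $\kappa$. So the split case follows from the complex one.
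\end{proof}

\subsection{Representations}

In proposition \ref{prop:complex} the number of polynomials enters only through its logarithm. This gives a much smaller error for the orbits of a finitely generated group.

For a matrix $M$ over a field with an absolute value, let $\Lambda_j(M)$ be the logarithm of the largest absolute value of a $j\times j$ minor. For $M\in SL_d(\C)$, these numbers determine the vector-valued displacement of the base point of the symmetric space up to a bounded error. Over a non-archimedean field they determine the displacement in the Bruhat--Tits building.

\begin{corollary}
Let $\Gamma$ be a group with a fixed set of $k$ generators, and let $d\ge2$. There is a constant $C$ with the following property. For every representation $\rho:\Gamma\to SL_d(\C)$ and every $n\ge1$ there are a non-archimedean valued field $\K$ and a representation $\rho':\Gamma\to SL_d(\K)$ such that
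$$|\Lambda_j(\rho(\gamma))-\Lambda_j(\rho'(\gamma))|\le Cn^{2kd^2+3}$$
for all $j$ and all $\gamma$ of word length at most $n$.
\end{corollary}

\begin{proof}
The variables are the $m=kd^2$ entries of the generators. We apply proposition \ref{prop:complex} to three families of polynomials: the variables themselves, finitely many integral equations defining $\mathrm{Hom}(\Gamma,SL_d)$, and the minors of all words of length at most $n$, with inverses written as adjugates. The numbers $D$, $\log s$ and $\log H$ are $O(n)$, so $R=O(n^{2m+3})$.

Take the field $\K$ associated with the sequence $\lambda_n$ that defines the limit vector. The first family ensures that the sequence of points defines an element of $\K^m$. The entries of the limit vector corresponding to the second family are $-\infty$, so this element is a representation $\rho'$. The third family gives the estimate.
\end{proof}

\section{Configurations far from every building}\label{sec:lower}

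In this section $X$ has an irreducible factor of rank at least two. We first prove two properties of cross-ratios in buildings. Then we transfer ideal points from $X$ to a building, and we show that the two properties force a large error.

\subsection{Cross-ratios}

Choose a Busemann function $b_\xi$ for every ideal point $\xi$ of a complete $CAT(0)$ space, and put
$$\langle\xi,\eta\rangle=\inf(b_\xi+b_\eta).$$
If a geodesic line joins $\xi$ and $\eta$, the infimum is attained at every point of this line, by the triangle inequality. The \textbf{cross-ratio} of four ideal points that are pairwise joined by lines is
$$[e_1,e_2;e_3,e_4]=\langle e_1,e_3\rangle+\langle e_2,e_4\rangle-\langle e_1,e_4\rangle-\langle e_2,e_3\rangle.$$
It does not depend on the choice of the Busemann functions.

In the rest of this subsection $B$ is a Euclidean building of dimension $r\ge2$.

\begin{lemma}\label{lem:tree}
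Let $(\nu_j,\hat\nu_j)$, $1\le j\le r-1$, be antipodal pairs in $\partial B$, such that points of different pairs make an angle $\pi/2$. Let $e_1,\dots,e_4\in\partial B$ be pairwise antipodal and at angle $\pi/2$ from all the $\nu_j,\hat\nu_j$. Then the maximum of the three sums
$$\langle e_1,e_2\rangle+\langle e_3,e_4\rangle,\qquad\langle e_1,e_3\rangle+\langle e_2,e_4\rangle,\qquad\langle e_1,e_4\rangle+\langle e_2,e_3\rangle$$
is attained at least twice.
\end{lemma}

\begin{proof}
Applying proposition \ref{prop:KL}(3) $r-1$ times, we find a closed convex subset of $B$ that is a real tree and has the $e_i$ among its ends. Let $c_i$ be a ray to $e_i$ in this tree. We may use the Busemann functions of these rays, as another choice adds the same constant to the three sums. Then $\langle e_i,e_j\rangle=d(c_i(t),c_j(t))-2t$ for large $t$, and the statement is the four point condition in the tree.
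\end{proof}

Fix $0<\theta<\pi/2$. A \textbf{frame} is a family of fourteen ideal points, consisting of:
\begin{itemize}
\item an antipodal pair $\zeta,\hat\zeta$;
\item four pairwise antipodal points $e_1,\dots,e_4$, at angle $\pi/2$ from $\zeta$ and $\hat\zeta$;
\item for each $i$, the point $m_i$ at angle $\theta$ from $\zeta$ on the geodesic $\zeta e_i$, and the point $\hat m_i$ at angle $\theta$ from $\hat\zeta$ on the geodesic $\hat\zeta e_i$.
\end{itemize}
The cross-ratio of the frame is $[e_1,e_2;e_3,e_4]$. The next lemma is a form of the classical fact that perspectivities are isometries between the trees attached to panels at infinity (see \cite{Ti}, \cite{Le}). We give a direct proof.

\begin{lemma}\label{lem:persp}
The cross-ratio of a frame in $\partial B$ is determined by $(\zeta,m_1,\dots,m_4)$. It is also determined by $(\hat\zeta,\hat m_1,\dots,\hat m_4)$.
\end{lemma}

\begin{proof}
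By symmetry it is enough to prove the first statement. Let $P=\R\times Y$ be the union of the lines joining $\zeta$ and $\hat\zeta$. We have $e_i\in\partial Y$, hence $m_i\in\partial P$, and there are constants $c_i$ such that
$$b_{m_i}=\cos\theta\; b_\zeta+\sin\theta\; b_{e_i}+c_i\qquad\text{on } P.$$
For $i\ne j$ define, on the whole of $B$, the function
$$\Psi_{ij}=b_{m_i}+b_{m_j}-2\cos\theta\; b_\zeta .$$
The product of $\R$ with a line of $Y$ joining $e_i$ and $e_j$ is a flat plane. On this plane $\Psi_{ij}$ is constant, equal to $\sin\theta\,\langle e_i,e_j\rangle+c_i+c_j$.

We claim that this constant is the minimum of $\Psi_{ij}$ on $B$. Let $y$ be a point of the plane, and let $\gamma_i,\gamma_j,\gamma_0$ be the rays from $y$ to $m_i,m_j,\zeta$. The points $\gamma_i(t)$ and $\gamma_j(t)$ are at distance $2t\sin\theta$, and their midpoint is $\gamma_0(t\cos\theta)$. For every $p\in B$, the $CAT(0)$ inequality gives
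$$d(p,\gamma_0(t\cos\theta))^2\le\tfrac12d(p,\gamma_i(t))^2+\tfrac12d(p,\gamma_j(t))^2-t^2\sin^2\theta.$$
For a ray $\gamma$ from $y$ to $\xi$ we have $d(p,\gamma(t))=t+b_\xi(p)-b_\xi(y)+o(1)$ as $t\to\infty$. After substituting, the terms in $t^2$ cancel, and the terms in $t$ give $\Psi_{ij}(p)\ge\Psi_{ij}(y)$. This proves the claim.

The constants $c_i$ cancel in the alternating sum, so
$$\sin\theta\;[e_1,e_2;e_3,e_4]=\inf\Psi_{13}+\inf\Psi_{24}-\inf\Psi_{14}-\inf\Psi_{23}.$$
The right hand side involves only $\zeta$ and the $m_i$.
\end{proof}

\subsection{Transfer of ideal points}

For $\xi\in\partial X$, we denote by $\xi_n$ the point at distance $n$ from $o$ on the ray to $\xi$. From now on the Busemann functions of $X$ vanish at $o$.

\begin{proposition}\label{prop:transfer}
Let $\eps>\eps'_X(N)$. Let $\Xi\subset\partial X$ and $\Omega\subset X$ be finite sets, with $o\in\Omega$ and $|\Xi|+|\Omega|\le N$. There are a building $B$ of type $W$ and maps $\xi\mapsto\xi'$ from $\Xi$ to $\partial B$ and $x\mapsto x'$ from $\Omega$ to $B$ with the following properties, where the Busemann functions of $B$ vanish at $o'$.
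\begin{enumerate}
\item $\angle(\xi',\eta')\le\angle(\xi,\eta)$.
\item $|b_{\xi'}(x')-b_\xi(x)|\le2\eps$.
\item $\langle\xi',\eta'\rangle\ge\liminf_n\big(d(\xi_n,\eta_n)-2n\big)-3\eps$.
\item If $\xi$ and $\eta$ are joined by a line, then $\xi'$ and $\eta'$ are antipodal.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $n$, reproduce the distances between the points of $\Omega$ and the points $\xi_n$, $\xi\in\Xi$, with error at most $\eps$, by points $x'_n$ and $\xi'_n$ of a building $B_n$ of type $W$. Let $B$ be the ultralimit of the pointed spaces $(B_n,o'_n)$, without rescaling, and let $x'=(x'_n)$. The segments $c^\xi_n$ from $o'_n$ to $\xi'_n$ have length $n+O(\eps)$, and they converge to a ray $c^\xi$. We define $\xi'$ as its endpoint.

By convexity of the distance,
$$d(c^\xi(t),c^\eta(t))\le t\,\lim_\omega\frac{d(\xi'_n,\eta'_n)}{n}=2t\sin\frac{\angle(\xi,\eta)}2 .$$
This gives (1), by the formula for the angle in \cite[II.9.8]{BH}.

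Let $p=(p_n)\in B$, with $d(p_n,o'_n)\le\rho$. For $\rho<t\le d(o'_n,\xi'_n)$, comparison with a Euclidean triangle gives
$$0\le\big(d(p_n,c^\xi_n(t))-t\big)-\big(d(p_n,\xi'_n)-d(o'_n,\xi'_n)\big)\le\frac{\rho^2}{t-\rho}.$$
Therefore
$$b_{\xi'}(p)=\lim_\omega\big(d(p_n,\xi'_n)-d(o'_n,\xi'_n)\big).$$
Taking $p=x'$ we get (2). Adding this formula for $\xi$ and for $\eta$, and using $d(p_n,\xi'_n)+d(p_n,\eta'_n)\ge d(\xi'_n,\eta'_n)$, we get (3).

If a line $\gamma$ joins $\xi$ and $\eta$, the points $\xi_n$ and $\eta_n$ stay at bounded distance from $\gamma(n)$ and $\gamma(-n)$. By (3), the function $b_{\xi'}+b_{\eta'}$ is bounded below. On an apartment containing $\xi'$ and $\eta'$ in its boundary this function is affine, and it is bounded below only if the two points are antipodal. This proves (4).
\end{proof}

\begin{corollary}\label{cor:frames}
Let $F\subset\Xi$ be a frame whose pairs $(\zeta,\hat\zeta)$ and $(e_i,e_j)$ are joined by lines. Then its image is a frame in $\partial B$.
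\end{corollary}

\begin{proof}
These pairs remain antipodal, and no angle increases. The triangle inequality forces $\angle(\zeta',e_i')=\angle(e_i',\hat\zeta')=\pi/2$. It then forces $\angle(\zeta',m_i')=\theta$ and $\angle(m_i',e_i')=\pi/2-\theta$. The same argument applies to $\hat m'_i$.
\end{proof}

\subsection{Projectivities}

Let $G_1$ be a simple factor of $G$ of real rank at least two, and let $\alpha$ be one of its restricted roots. A root vector of $\alpha$ and its image under the Cartan involution generate a subgroup $S\subset G_1$, a homomorphic image of $SL_2(\R)$, that centralizes $\ker\alpha\subset\fa$. The orbit $\Pi=S\cdot o$ is a totally geodesic hyperbolic plane, of curvature $-1/c_0^2$ for some $c_0>0$. The set $\exp(\ker\alpha)\Pi$ is a totally geodesic product $\R^{r-1}\times\Pi$.

We identify $\partial\Pi$ with $\R\cup\{\infty\}$, so that $S$ acts by M\"obius transformations and $\infty$ is the direction of the coroot of $\alpha$. We write $e(z)\in\partial X$ for the point corresponding to $z$. A computation in the hyperbolic plane gives, for distinct $z,w$ and for $t\ne0,1,\infty$,
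\begin{equation}\label{eq:plane}
\langle e(z),e(w)\rangle=\lim_n\big(d(e(z)_n,e(w)_n)-2n\big),\qquad[e(0),e(\infty);e(t),e(1)]=2c_0\log|t|.
\end{equation}

As $G_1$ has rank at least two, its Lie algebra contains a unit vector $v\in\ker\alpha$. Let $\zeta,\hat\zeta\in\partial X$ be the directions of $v$ and $-v$. Let $U$ and $\hat U$ be the unipotent groups generated by the root spaces of the roots that are, respectively, positive and negative on $v$. The group $S$ fixes $\zeta$ and $\hat\zeta$, and it normalizes $U$ and $\hat U$.

For a quadruple $\mathbf z=(z_1,\dots,z_4)$ of distinct points of $\partial\Pi$, let $F(\mathbf z)$ be the frame determined by $\zeta,\hat\zeta$ and the points $e(z_i)$. We denote its other points by $m(z_i)$ and $\hat m(z_i)$. For $s\in S$ we have $sF(\mathbf z)=F(s\mathbf z)$.

We now fix $\theta$ so small that every root positive on $\zeta$ is positive on $m(\infty)$, and every root positive on $\hat\zeta$ is positive on $\hat m(\infty)$. Then $U$ fixes $\zeta$ and $m(\infty)$. As $S$ normalizes $U$ and is transitive on $\partial\Pi$, the group $U$ fixes all the points $m(z)$. In the same way $\hat U$ fixes $\hat\zeta$ and all the points $\hat m(z)$.

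The following lemma says that the elements of $S$ are compositions of a bounded number of perspectivities; compare \cite{Kn}.

\begin{lemma}\label{lem:bounded}
There is an integer $l$ such that every element of $S$ is a product of $l$ elements of $U\cup\hat U$.
\end{lemma}

\begin{proof}
The group generated by $U$ and $\hat U$ is a non-trivial connected subgroup of $G_1$. It is normalized by $U$, by $\hat U$ and by the centralizer of $v$, whose Lie algebras span $\g$. Hence it is normal, and it equals $G_1$.

In particular the four elementary unipotent elements of $S$ with off-diagonal entry $\pm1$ are products of $l_0$ elements of $U\cup\hat U$, for some $l_0$. Conjugating by diagonal elements of $S$, the same is true of all the elementary unipotent elements. We can take $l=4l_0$.
\end{proof}

For $s\in S$ choose a factorization $s=u_1\cdots u_l$ as in the lemma. The \textbf{chain} $\Xi(s,\mathbf z)$ is the union of the frames $u_1\cdots u_jF(\mathbf z)$, for $0\le j\le l$. It has at most $14(l+1)$ points.

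\begin{proposition}\label{prop:chain}
In proposition \ref{prop:transfer}, suppose that $\Xi$ contains the chain $\Xi(s,\mathbf z)$. Then the images of $F(\mathbf z)$ and $F(s\mathbf z)$ in $\partial B$ have exactly the same cross-ratio.
\end{proposition}

\begin{proof}
Put $g_j=u_1\cdots u_j$. If $u_{j+1}\in U$, the frames $g_jF(\mathbf z)$ and $g_{j+1}F(\mathbf z)$ share the points $g_j\zeta$ and $g_jm(z_i)$. If $u_{j+1}\in\hat U$, they share the points $g_j\hat\zeta$ and $g_j\hat m(z_i)$. By corollary \ref{cor:frames} their images are frames in $\partial B$, and by lemma \ref{lem:persp} these have the same cross-ratio. The first frame of the chain is $F(\mathbf z)$ and the last is $F(s\mathbf z)$.
\end{proof}

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
If $X$ has an irreducible factor of rank at least two, there is $c>0$ such that $\eps'_X(N)\ge2^{cN}$ for all large $N$.
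\end{theorem}

\begin{proof}
Let $M\ge1$, and put $t_j=2^{2^j}$ for $0\le j\le M$. Consider the elements of $S$
$$s_*(z)=\frac2{2-z},\qquad s_j(z)=t_jz .$$
The element $s_*$ permutes $0,1,2,\infty$ cyclically. Let $\Xi$ be the union of:
\begin{itemize}
\item the chain $\Xi(s_*,(0,2,1,\infty))$;
\item the chains $\Xi(s_j,(0,\infty,t_j,1))$, for $0\le j<M$;
\item the $2(r-1)$ directions of an orthonormal basis of $\ker\alpha$ and of the opposite vectors.
\end{itemize}
Let $\Omega=\{o,x,y\}$, where $x$ is on the line of $\Pi$ joining $0$ and $1$, and $y$ is on the line joining $\infty$ and $t_M$. Suppose that
\begin{equation}\label{eq:count}
N\ge14(l+1)(M+1)+2r+1,
\end{equation}
and let $\eps>\eps'_X(N)$. We apply proposition \ref{prop:transfer}, and we abbreviate $\langle e(z)',e(w)'\rangle$ by $(z,w)$. Put
$$\ell_j=(0,t_j)+(\infty,1)-(0,1)-(\infty,t_j),$$
the cross-ratio $[e(0)',e(\infty)';e(t_j)',e(1)']$ in $B$.

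First we show that $\ell_0\le0$. Consider the sums
$$\Sigma_1=(0,1)+(2,\infty),\qquad\Sigma_2=(1,2)+(\infty,0),\qquad\Sigma_3=(0,2)+(1,\infty).$$
The quadruple $(0,2,1,\infty)$ has cross-ratio $\Sigma_1-\Sigma_2$ in $B$. Its image $(1,\infty,2,0)$ under $s_*$ has cross-ratio $\Sigma_2-\Sigma_1$. By proposition \ref{prop:chain} we get $\Sigma_1=\Sigma_2$. As in corollary \ref{cor:frames}, the images of the $2(r-1)$ directions of $\ker\alpha$ and of $e(0),e(1),e(2),e(\infty)$ satisfy the hypotheses of lemma \ref{lem:tree}. Hence $\Sigma_3\le\Sigma_1$, that is, $\ell_0\le0$.

The element $s_j$ sends $(0,\infty,t_j,1)$ to $(0,\infty,t_{j+1},t_j)$. By the definition of the cross-ratio, the second quadruple has cross-ratio $\ell_{j+1}-\ell_j$ in $B$. Proposition \ref{prop:chain} gives $\ell_{j+1}=2\ell_j$. Therefore
$$\ell_M=2^M\ell_0\le0.$$

Now we compare $\ell_M$ with the cross-ratio in $X$. By proposition \ref{prop:transfer}(3) and \eqref{eq:plane},
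$$(0,t_M)\ge\langle e(0),e(t_M)\rangle-3\eps,\qquad(\infty,1)\ge\langle e(\infty),e(1)\rangle-3\eps.$$
Evaluating the sums of Busemann functions at $x'$ and at $y'$, and using proposition \ref{prop:transfer}(2), we get
$$(0,1)\le\langle e(0),e(1)\rangle+4\eps,\qquad(\infty,t_M)\le\langle e(\infty),e(t_M)\rangle+4\eps.$$
By \eqref{eq:plane}, these four inequalities give $\ell_M\ge2^{M+1}c_0\log2-14\eps$. As $\ell_M\le0$, we conclude that
$$\eps'_X(N)\ge\frac{c_0\log2}{7}\,2^M.$$
The theorem follows by taking the largest $M$ allowed by \eqref{eq:count}.
\end{proof}

\section{Growth of the approximation error}\label{sec:growth}

It remains to consider the factors of rank one. The following statement is classical, and we include the short proof of the lower bound.

\begin{proposition}\label{prop:rankone}
If all the irreducible factors of $X$ have rank one, there are $c,C>0$ such that $c\log N\le\eps_X(N)\le C\log N$ for all large $N$.
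\end{proposition}

\begin{proof}
Each factor is Gromov hyperbolic, and every finite metric tree embeds in a building of dimension one. The upper bound follows from Gromov's lemma and \eqref{eq:product}.

A building of type $W$ is a product of trees, and $\kappa$ records the distances in the factors. So for the lower bound we may assume that $X$ has rank one. Take a hyperbolic plane in $X$, of curvature $-1/c_0^2$, and points $x_1,\dots,x_N$ equally spaced along a horocycle, so that $d(x_i,x_j)=2c_0\log|i-j|+O(1)$ for $i\ne j$.

Let $y_1,\dots,y_N$ reproduce these distances in a tree with error $\eps$. The broken geodesic through the $y_i$ contains the midpoint of $[y_1,y_N]$, so some $y_i$ is within $\eps+O(1)$ of this midpoint. Its distances from $y_1$ and $y_N$ are both at most $c_0\log N+3\eps/2+O(1)$. One of them is at least $2c_0\log N-\eps-O(1)$. Hence $5\eps/2\ge c_0\log N-O(1)$.
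\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a symmetric space of noncompact type. The error $\eps_X(N)$ is finite for every $N$, and there are constants $c,C>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item If all the irreducible factors of $X$ have rank one, then
$$c\log N\le\eps_X(N)\le C\log N.$$
\item If some irreducible factor has rank at least two, then
$$2^{cN}\le\eps'_X(N)\le\eps_X(N)\le2^{CN\log N}.$$
\item If some irreducible factor has rank at least two, and every such factor is the symmetric space of a split or complex group, then
$$2^{cN}\le\eps'_X(N)\le\eps_X(N)\le2^{CN}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Finiteness follows from theorem \ref{thm:upper}, and (1) is proposition \ref{prop:rankone}. The lower bounds in (2) and (3) are theorem \ref{thm:lower}. For the upper bounds, apply theorem \ref{thm:upper} to the factors of higher rank and proposition \ref{prop:rankone} to the others, and use \eqref{eq:product}.
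\end{proof}

\end{document}
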